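\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Slow Escape of Random Walks on Finite Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite arc-transitive graphs of arbitrarily large diameter on which the simple random walk stays within distance two of its starting point for arbitrarily many steps, with probability close to one. As a consequence, the diffusive lower bound of Lee and Peres on finite Cayley graphs does not extend to the mixing time, and no unbounded rate of escape can take its place, however large the diameter.
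\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Introduction}
On a finite transitive graph, the simple random walk moves at least diffusively until the relaxation time.

\begin{thm}[Lee--Peres {\cite[Theorem 1.2]{LP13}}]\label{thm:LP}
Let $(X_t)$ be the simple random walk on a finite, connected, vertex-transitive graph of degree $d$. Let $\lambda$ be the second largest eigenvalue of its transition matrix and $\trel=(1-\lambda)^{-1}$. Then for all $t\leq\trel$,
\begin{equation}\label{e:LP}
\E\dist(X_0,X_t)^2\geq \frac{t}{2d}.
\end{equation}
\end{thm}

For infinite amenable groups such a bound holds at all times. This was observed by Erschler, who used the equivariant harmonic maps of Mok \cite{Mok95} and Korevaar and Schoen \cite{KS97}, and it was extended to amenable transitive graphs in \cite{LP13}. The factor $1/d$ cannot be removed, as a cycle with $d-2$ loops at each vertex shows. Thus $d$ steps form the natural unit of time in \eqref{e:LP}, and the inequality does not conflict with the diameter until $t$ is of order $d\cdot\diam^2$.

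Lee, Peres and Smart \cite{LPS16} added small-ball estimates to Theorem \ref{thm:LP}, again up to the relaxation time. For infinite graphs there are also the exit time bounds of Lyons, Peres, Sun and Zheng \cite{LPSZ} and the small-ball estimates of Hutchcroft \cite{Hutchcroft}. Under moderate growth the walk mixes in time of order $\diam^2$, by Diaconis and Saloff-Coste \cite{DSC94} for Cayley graphs and by Guo \cite{Guo} for vertex-transitive graphs.

In general the relaxation time can be much shorter than the mixing time $\tmix$, and the proof of \eqref{e:LP} gives no further growth between the two. Lee and Peres asked whether, on finite Cayley graphs, \eqref{e:LP} holds with some other absolute constant for all $t<\tmix$, see \cite{LP10} and \cite[Remark 2.4]{LP13}. There is a good reason to expect this. On an infinite graph a spectral gap forces linear speed, so the walk should, if anything, move faster once the relaxation time has passed.

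We answer this question in the negative. In our examples the mean square displacement stays bounded for an arbitrarily large multiple of the relaxation time, although the diameter is as large as we like. So the walk does not stop for lack of room.

\subsection{Main results and organization of the paper}
The notation is collected in Section \ref{s:setting}. Recall that a graph is arc-transitive if its automorphisms act transitively on ordered pairs of adjacent vertices. On such graphs \eqref{e:LP} holds without the factor $1/d$, see Lemma \ref{l:LP arc}. The following is our main theorem.

\begin{thm}\label{thm:main}
Let $D,K\geq 2$ be integers, $0<\epsilon<1$ and $D^*:=2\cdot 3^{4D^2}$. There is a finite, connected, arc-transitive graph $G$ with $D\leq\diam G\leq D^*$ on which the simple random walk satisfies
\begin{equation}\label{e:main}
\Prob\big(\dist(X_s,X_t)\leq 2\ \text{ for all } 0\leq s,t\leq K\big)\geq 1-\epsilon.
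\end{equation}
Moreover, $G$ is a Cayley graph of an abelian group, and its degree $d$ satisfies
\begin{equation}\label{e:degree}
d\geq K^2/\epsilon,\qquad \log\log d\leq c(D)K^{2D-1}\log(K/\epsilon),
\end{equation}
where $c(D)$ depends only on $D$.
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item The three parameters are independent. In particular, the time needed to leave a ball of radius two is not bounded by any function of the diameter.
\item The graph has the vertex set $\Z_Q^\Omega$, and a step changes exactly the coordinates in one member of a symmetric family of subsets of $\Omega$. Fewer than $D$ members never cover $\Omega$, which makes the diameter large. On the other hand, the union of $K$ random members is almost always covered by two specially chosen ones. Most of the work goes into finding a family with both properties.
\end{enumerate}
\end{rem}

Passing to the automorphism group of $G$, we obtain Cayley graphs on which the same happens in the unit of time of Theorem \ref{thm:LP}.

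\begin{thm}\label{thm:Cayley}
Let $D\geq 5$ and $L\geq 53$ be integers. There is a finite connected Cayley graph, of some degree $d$ and of diameter between $D$ and $2D^*+1$, such that $\trel<53d$, $\tmix>Ld$ and
$$\E\dist(X_0,X_t)^2\leq 26\qquad\text{for all } t\leq Ld.$$
\end{thm}

\begin{rem}\label{r:scope}
\begin{enumerate}[(a)]
\item Take $L=D\to\infty$ and $t=Ld$. It follows that there is no $c>0$ such that every finite Cayley graph satisfies
$$\E\dist(X_0,X_t)^2\geq ct/d\qquad\text{for all } t\leq \min\{\tmix,\ c\,d\cdot\diam^2\}.$$
Nor can $ct/d$ be replaced by any function of $t/d$ that tends to infinity, see Corollary \ref{c:slow}.
\item As a step towards their question, Lee and Peres conjectured the diffusive bound in the range $t\leq c\cdot\diam^2$, without the factor $d$ \cite[Conjecture 2.5]{LP13}. They also asked for a uniform bound on infinite nonamenable graphs \cite[Question 2.7]{LP13}. We do not decide either of these. Our graphs are finite and their degree is far larger than $\diam^2$. Part (a) shows that the conjecture becomes false if its time range is measured in the same unit as its conclusion. Unbounded degrees also occur in the counterexample of Hermon and Kozma \cite{HK23} to the quasi-isometry invariance of mixing times of Cayley graphs.
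\end{enumerate}
\end{rem}

The radius two in Theorem \ref{thm:main} is optimal, and the doubly exponential size of the degree cannot be avoided. Let $\tau_r$ be the first time at which $\dist(X_0,X_t)>r$.

\begin{thm}\label{thm:exit}
Let $G$ be a finite, connected, arc-transitive graph of degree $d$.
\begin{enumerate}[(a)]
\item If $\diam G\geq 3$, then $\E\tau_1\leq 4$.
\item If $\diam G\geq 5$, then $\E\tau_2\leq 2\log_2\log(1+d^2)+342$.
\end{enumerate}
\end{thm}

Section \ref{s:general} contains the estimates that hold on all arc-transitive graphs, including Theorem \ref{thm:exit}. In Section \ref{s:construction} we introduce a closure operator on labelled trees and use it to prove Theorem \ref{thm:main}. That section does not depend on Section \ref{s:general}. In Section \ref{s:applications} we deduce Theorem \ref{thm:Cayley} and some further consequences.

\subsection{Setting}\label{s:setting}
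All graphs $G=(V,E)$ below are finite and have no loops or multiple edges. We write $\dist$ for the graph distance and $B(v,r)$ for the closed ball of radius $r$ around $v$. An arc is an ordered pair of adjacent vertices. The simple random walk $(X_t)_{t\geq0}$ runs in discrete time and starts at a fixed vertex $o$, unless another starting point is indicated by a subscript. Its transition matrix is $P$, and $p_t(u,v)=P^t(u,v)$. The mixing time $\tmix$ is the first $t$ at which $p_t(o,\cdot)$ is within total variation distance $1/4$ of the uniform distribution. Norms and inner products of functions on $V$ refer to the counting measure.

If $S=S^{-1}$ is a subset of a group and $1\notin S$, the Cayley graph of $S$ joins $\gamma$ to $\gamma s$ for each $s\in S$. We write $[n]=\{1,\dots,n\}$, and $[a,b]$ for the possibly empty set of integers $l$ with $a\leq l\leq b$. Logarithms without a base are natural.

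\section{Escape estimates on arc-transitive graphs}\label{s:general}
In this section $G$ is connected and arc-transitive of degree $d$. We use repeatedly that a random arc whose law is invariant under $\Aut(G)$ is uniformly distributed.

\subsection{The diffusive bound}
The argument of Lee and Peres \cite[Corollary 2.2]{LP13} takes the following form.

\begin{lemma}\label{l:LP arc}
Let $\lambda$ be the second largest eigenvalue of $P$. Then for all $t\geq1$,
$$\E\dist(X_0,X_t)^2\geq 1+\lambda+\dots+\lambda^{t-1}.$$
\end{lemma}
\begin{proof}
Let $\Psi(v)$ be the orthogonal projection of the indicator function of $v$ onto the $\lambda$-eigenspace. The norm $\rho=\|\Psi(v)\|>0$ does not depend on $v$, and
$$\E\|\Psi(X_t)-\Psi(X_0)\|^2=2\rho^2(1-\lambda^t).$$
By arc-transitivity and the case $t=1$, every edge is mapped to a segment of squared length $2\rho^2(1-\lambda)$. The triangle inequality finishes the proof.
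\end{proof}

\subsection{Exit times of small balls}
Let $N_2(v)$ be the set of endpoints of walks of length two starting at $v$, and let $m=|N_2(v)|$. Then $d\leq m\leq d^2$ and $|B(v,2)|\leq m+d\leq 2m$. The next lemma says that after about $\log_2\log m$ steps the walk is spread over at least a constant times $m$ vertices.

\begin{lemma}\label{l:halving}
The quantity $\Phi_t:=\sum_{w\in V}p_t(v,w)\log\big(1+mp_t(v,w)\big)$ does not depend on $v$ and satisfies
$$\Phi_t\leq 2^{-t}\log(1+m)+\log 4.$$
\end{lemma}
\begin{proof}
The first claim follows from transitivity. Choose $Z$ uniformly in $V$, then $Z'$ uniformly in $N_2(Z)$, then $Y$ uniformly among the common neighbors of $Z$ and $Z'$, and finally $W$ according to $p_t(Y,\cdot)$. Both $(Z,Y)$ and $(Z',Y)$ are uniform arcs. Hence $2\Phi_{t+1}-\Phi_t=\E\log R$, where
$$R=\frac{\big(1+mp_{t+1}(Z,W)\big)\big(1+mp_{t+1}(Z',W)\big)}{1+mp_t(Y,W)}.$$
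We expand the numerator and use $p/(1+mp)\leq\min\{p,1/m\}$. This gives
\begin{align*}
\E(R\mid Z,Y,Z')&\leq 1+\sum_{w\in V}\big(p_{t+1}(Z,w)+p_{t+1}(Z',w)+mp_{t+1}(Z,w)p_{t+1}(Z',w)\big)\\
&=3+mp_{2t+2}(Z,Z').
\end{align*}
Given $Z$, the vertex $Z'$ is uniform on a set of size $m$, so $\E R\leq4$. By Jensen's inequality, $\Phi_{t+1}-\log4\leq\frac12(\Phi_t-\log4)$. Since $\Phi_0=\log(1+m)$, the lemma follows.
\end{proof}

We also need a bound on the Dirichlet spectrum of a ball. It comes from the standard path comparison argument, see \cite{DSC93}.

\begin{lemma}\label{l:Dirichlet}
Suppose $\diam G\geq5$, and let $P_B$ be the restriction of the matrix $P$ to $B=B(o,2)$. Then $\|P_B\|\leq 24/25$.
\end{lemma}
\begin{proof}
Let $f$ be supported in $B$ and let $(Z_0,\dots,Z_5)$ be uniform among all geodesic paths of length five. Each $(Z_i,Z_{i+1})$ is a uniform arc, and $Z_0,Z_5$ cannot both lie in $B$. Therefore
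$$\frac{2\|f\|^2}{|V|}=\E\big(f(Z_0)-f(Z_5)\big)^2\leq 25\,\E\big(f(Z_0)-f(Z_1)\big)^2=\frac{50\langle f,(I-P)f\rangle}{|V|}.$$
So the largest eigenvalue of $P_B$ is at most $24/25$. It equals $\|P_B\|$ because $P_B$ is symmetric with nonnegative entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
(a) The number $b=|B(v,1)\setminus B(u,1)|$ is the same for all arcs $(u,v)$. The unit balls around the two ends of a geodesic of length three are disjoint, so $d+1\leq3b$. A neighbor of $o$ is adjacent to $o$, to $b$ vertices outside $B(o,1)$, and to $d-b-1$ neighbors of $o$. Hence the mean exit time $\eta$ of $B(o,1)$ from a neighbor of $o$ satisfies
$$\eta=1+\frac1d(1+\eta)+\frac{d-b-1}{d}\,\eta.$$
Thus $\eta=(d+1)/b\leq3$ and $\E\tau_1=1+\eta\leq4$.

(b) Put $t_0=\lceil\log_2\log(1+d^2)\rceil$ and fix $v\in V$. By Lemma \ref{l:halving}, $\Phi_{t_0}\leq1+\log4<5/2$. Let $\mu(w)=p_{t_0}(v,w)$ if $mp_{t_0}(v,w)\leq e^{10}$, and $\mu(w)=0$ otherwise. Then $\|\mu\|^2\leq e^{10}/m$, and by Markov's inequality $\mu$ has total mass at least $3/4$. With $B=B(o,2)$, Lemma \ref{l:Dirichlet} gives
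\begin{align*}
\Prob_v(X_t\in B\text{ for all }t\leq t_0+170)&\leq\frac14+\|\mu\|\,\|P_B\|^{170}\sqrt{|B|}\\
&\leq\frac14+\sqrt2\,e^5\Big(\frac{24}{25}\Big)^{170}<\frac12 .
\end{align*}
As $v$ is arbitrary, the Markov property gives $\E\tau_2\leq2(t_0+170)$.
\end{proof}

\section{Random walks that stay within distance two}\label{s:construction}
Throughout this section $D$, $K$ and $\epsilon$ are as in Theorem \ref{thm:main}. We set
$$h=2D,\qquad q=\lceil K^{2h+2}/\epsilon\rceil,\qquad \Theta=\F_3^{\,h},$$
and write $e_1,\dots,e_h$ for the standard basis of $\Theta$.

\subsection{A closure operator on labelled trees}
Let $T$ be the set of words $w$ over $[K]$ of length $|w|<h$, including the empty word. We view $T$ as a $K$-ary tree with $h$ levels. Note that $|T|\leq2K^{h-1}\leq K^h$.

\begin{defi}
A \emph{label} is a pair $(a,\theta)\in[q]\times\Theta$. We call $a$ its \emph{color} and $\theta$ its \emph{phase}. A \emph{key} is a map $x:T\to[q]\times\Theta$ whose labels have pairwise distinct colors. The set of keys is denoted by $\cN$. Two keys are \emph{disjoint} if they have no color in common. For $i\in[K]$, a key $x$ is an \emph{$i$-child} of a key $z$ if
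$$x(w)=z(iw)\qquad\text{for all }|w|\leq h-2.$$
\end{defi}
Thus $z$ records all but the last level of each of its children. This is how one key can describe $K$ others.

For a key $z$ and a function $s:T\to\Theta$, let $z+s$ be the key obtained by adding $s(w)$ to the phase at each $w$. For $t\in[K]$ define
$$\delta_t(w)=\begin{cases}e_{|w|},&\text{if $w$ is nonempty and its first symbol is at most $t$},\\ 0,&\text{otherwise.}\end{cases}$$

\begin{defi}
A set $C\subset\cN$ is \emph{closed} if the following two rules hold for every $z\in\cN$ and $t\in[K]$, where $z^\pm=z\pm\delta_t$.
\begin{enumerate}
\item[(R1)] If $C$ contains $z^+$ and $z^-$, then it contains every $i$-child of $z$ for every $i\leq t$.
\item[(R2)] If $C$ contains some $i$-child of $z$ for every $i\leq t$, and one of $z^+,z^-$, then it contains both $z^+$ and $z^-$.
\end{enumerate}
The \emph{closure} $\cl(A)$ of $A\subset\cN$ is the intersection of all closed sets containing $A$. It is again closed.
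\end{defi}

Let $\Gamma$ be the group of permutations of the labels of the form $(a,\theta)\mapsto(\pi(a),\theta+\beta_a)$, where $\pi$ is a permutation of $[q]$ and $\beta_1,\dots,\beta_q\in\Theta$. It acts on $\cN$ by composition. The action is transitive, since the colors within a key are distinct. It commutes with $z\mapsto z+s$ and preserves the relation of being an $i$-child. Hence
\begin{equation}\label{e:equivariance}
\cl(\gamma A)=\gamma\cl(A)\qquad\text{for all }\gamma\in\Gamma,\ A\subset\cN.
\end{equation}

We first note that up to $K$ disjoint keys lie in the closure of two keys.

\begin{lemma}\label{l:compress}
Let $t\in[K]$ and let $x_1,\dots,x_t$ be pairwise disjoint keys. Then there are keys $z^+,z^-$ such that for every closed set $C$:
\begin{enumerate}[(a)]
\item if $z^+,z^-\in C$, then $x_1,\dots,x_t\in C$;
\item if $x_1,\dots,x_t\in C$, then $C$ contains both or neither of $z^+,z^-$.
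\end{enumerate}
\end{lemma}
\begin{proof}
Put $z(iw)=x_i(w)$ for $i\leq t$ and $|w|\leq h-2$. These labels have distinct colors and $q\geq|T|$, so $z$ can be extended to a key. Each $x_i$ is an $i$-child of $z$. For $z^\pm=z\pm\delta_t$, the two claims follow from (R1) and (R2).
\end{proof}

The central point is that this compression cannot be iterated with a bounded number of keys. Each use of (R1) introduces arbitrary labels at the last level and moves the old labels one level towards the root. But a label can pass between levels $l$ and $l-1$ only if its color has occurred with two phases that differ by $\pm e_l$. A few keys supply only a few such directions. Counting dimensions to bound the size of a generating set is a familiar idea in bootstrap percolation, see \cite{BBMR12}.

\begin{lemma}\label{l:hard}
If $A\subset\cN$ and $|A|<D$, then $\cl(A)\neq\cN$.
\end{lemma}
\begin{proof}
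For a color $a$, let $H_a\subset\Theta$ be the affine hull of the phases with which $a$ occurs in the keys of $A$. It is empty if $a$ does not occur. Put
$$I_a=\{l\in[h]: e_l\in H_a-H_a\}.$$
A key contains the color $a$ at most once. So $H_a$ is the affine hull of at most $D-1$ points, and $|I_a|\leq D-2$.

A \emph{branch} is a word $v$ of length $h-1$. We write $v|_l$ for its prefix of length $l$. Let $j,k\geq0$ be integers. We say that a key $x$ has \emph{type $(j,k)$ along $v$} if for every $l$ with $j\leq l<h-k$ the label $(a,\theta)=x(v|_l)$ satisfies
\begin{equation}\label{e:type}
\theta\in H_a\qquad\text{and}\qquad[l-j+1,\,l+k]\subset I_a.
\end{equation}
If $j+k<h$, we may take $l=j$ in \eqref{e:type}, and the interval there has $j+k$ elements. Hence for every type that occurs,
\begin{equation}\label{e:gap}
j+k<h\quad\Longrightarrow\quad j+k\leq D-2.
\end{equation}
Let $C$ be the set of keys that have, along every branch, some type $(j,k)$ with $j+k\leq D-2$. The keys in $A$ have type $(0,0)$ along every branch, so $A\subset C$. We claim that $C$ is closed. Fix $z\in\cN$ and $t\in[K]$, and put $z^\pm=z\pm\delta_t$.

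\medskip
\noindent{\bf Case 1.} The rule (R1).

Suppose that $z^+,z^-\in C$, that $x$ is an $i$-child of $z$ with $i\leq t$, and that $v$ is a branch. Let $v'$ be the branch obtained from $iv$ by deleting the last symbol. Let $(j_\pm,k_\pm)$ be types of $z^\pm$ along $v'$ with $j_\pm+k_\pm\leq D-2$, and put
$$j=\max\{j_+,j_-,1\}-1,\qquad k=\max\{k_+,k_-\}+1.$$
Let $j\leq l<h-k$ and $x(v|_l)=(a,\theta)$. Since $l\leq h-2$, we have
$$z^\pm(v'|_{l+1})=(a,\theta\pm e_{l+1}).$$
Moreover $j_\pm\leq l+1<h-k_\pm$, so \eqref{e:type} applies to both $z^+$ and $z^-$ at level $l+1$. Thus $H_a$ contains the two points $\theta\pm e_{l+1}$ and hence the line through them. This gives $\theta\in H_a$ and $l+1\in I_a$. Altogether $I_a$ contains
$$[l+2-j_+,\,l+1+k_+]\cup[l+2-j_-,\,l+1+k_-]\cup\{l+1\}=[l-j+1,\,l+k].$$
So $x$ has type $(j,k)$ along $v$. As $j,k\leq D-1$, we have $j+k<h$, and \eqref{e:gap} gives $j+k\leq D-2$. Since $v$ was arbitrary, $x\in C$.

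\medskip
\noindent{\bf Case 2.} The rule (R2).

Suppose that $x_i\in C$ is an $i$-child of $z$ for each $i\leq t$ and that $z^+\in C$. We show that $z^-\in C$. The argument with the signs exchanged is identical. Let $v$ be a branch with first symbol $i$. If $i>t$, then $z^-$ and $z^+$ agree along $v$ and have the same types there.

Now let $i\leq t$, and let $v'$ be the branch obtained from $v$ by deleting the first symbol and appending the symbol $1$. Let $(j_+,k_+)$ be a type of $z^+$ along $v$ and $(j',k')$ a type of $x_i$ along $v'$, both with sum at most $D-2$. Put
$$j=\max\{j_+,\,j'+1\},\qquad k=\max\{k_+,\,k'-1\}.$$
Let $j\leq l<h-k$ and $z(v|_l)=(a,\theta)$. Since $l\geq1$, we have
$$x_i(v'|_{l-1})=(a,\theta),\qquad z^\pm(v|_l)=(a,\theta\pm e_l).$$
Moreover $j_+\leq l<h-k_+$ and $j'\leq l-1<h-k'$. So \eqref{e:type} applies to $z^+$ at level $l$ and to $x_i$ at level $l-1$. Thus $H_a$ contains $\theta$ and $\theta+e_l$, which gives $\theta-e_l\in H_a$ and $l\in I_a$. Altogether $I_a$ contains
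$$[l-j_++1,\,l+k_+]\cup[l-j',\,l-1+k']\cup\{l\}=[l-j+1,\,l+k].$$
So $z^-$ has type $(j,k)$ along $v$. Again $j,k\leq D-1$, and \eqref{e:gap} gives $j+k\leq D-2$. Hence $z^-\in C$.

\medskip
This proves the claim, so $\cl(A)\subset C$. Every key in $C$ has a label $(a,\theta)$ with $\theta\in H_a$, and therefore shares a color with a key of $A$. Since $q\geq D|T|$, some key is disjoint from all keys of $A$. It does not belong to $\cl(A)$.
\end{proof}

In the other direction, $\cN$ is generated by a set whose size does not depend on $K$.

\begin{lemma}\label{l:generate}
There is a set $A_0\subset\cN$ with $|A_0|=3^{h^2}$ and $\cl(A_0)=\cN$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the group of functions $s:T\to\Theta$ for which $s(w)$ depends only on $|w|$. It has $3^{h^2}$ elements and contains $\delta_K$. Fix a key $x_0$ and put $A_0=x_0+\Sigma$. Call a key $y$ \emph{full} if $y+\Sigma\subset\cl(A_0)$.

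A $1$-child $x$ of a full key $y$ is full. Indeed, given $s\in\Sigma$, choose $s'\in\Sigma$ with $s'(1w)=s(w)$ for $|w|\leq h-2$. Then $x+s$ is a $1$-child of $y+s'$, and $y+s'\pm\delta_K\in\cl(A_0)$. So $x+s\in\cl(A_0)$ by (R1).

Next let $x$ be any key that is disjoint from a full key $y$. We label the words of length less than $2h$ as follows. For $w\in T$, give the label $y(w)$ to $w$ and the label $x(w)$ to $1^hw$, where $1^l$ denotes the word consisting of $l$ ones. Label the other words so that all colors are distinct, which is possible since $q\geq K^{2h}$. For $0\leq l\leq h$ and $w\in T$, let $y_l(w)$ be the label of $1^lw$. Each $y_l$ is a key, $y_{l+1}$ is a $1$-child of $y_l$, $y_0=y$ and $y_h=x$. Hence $x$ is full.

Finally, $x_0$ is full, and for every key $x$ some key is disjoint from both $x_0$ and $x$. So all keys are full.
\end{proof}

\subsection{The graph}
We turn the closure operator into a family of sets. Put
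$$\Omega=\{\cl(A): A\subset\cN,\ |A|<D\},\qquad U_x=\{C\in\Omega: x\notin C\}\quad\text{for }x\in\cN.$$
Each $U_x$ is nonempty, since it contains the closed set $\cl(\emptyset)=\emptyset$. Let
$$Q=\lceil2K^2|\Omega|/\epsilon\rceil+1\geq3.$$

\begin{defi}\label{d:graph}
The graph $G$ has the vertex set $\Z_Q^\Omega$. Two vertices $u,v$ are adjacent if $\supp(u-v)=U_x$ for some key $x$.
\end{defi}

This is a Cayley graph of $\Z_Q^\Omega$. In the terminology of \cite{CDS} it is a non-complete extended $p$-sum of complete graphs.

\begin{lemma}\label{l:graph}
The graph $G$ is connected and arc-transitive, and $D\leq\diam G\leq D^*$.
\end{lemma}
\begin{proof}
By \eqref{e:equivariance}, the group $\Gamma$ permutes $\Omega$, and $\gamma U_x=U_{\gamma x}$. So $\Gamma$ acts on $G$ by permuting the coordinates. Applying an arbitrary permutation of $\Z_Q$ in each coordinate also gives an automorphism. Given two arcs, we first use the transitivity of $\Gamma$ on $\cN$ to arrange that their endpoints differ on the same set $U_x$. We then map one arc to the other coordinate by coordinate.

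Consider a path of length less than $D$ starting at $0$. For each of its edges choose a key as in Definition \ref{d:graph}, and let $A$ be the set of these keys. The coordinate $\cl(A)\in\Omega$ lies in no $U_x$ with $x\in A$, so it vanishes along the path. Hence the vertex $(1,\dots,1)$ has distance at least $D$ from $0$.

By Lemma \ref{l:hard}, all members of $\Omega$ are proper closed subsets of $\cN$. So none of them contains the set $A_0$ of Lemma \ref{l:generate}, which means that $\Omega=\bigcup_{x\in A_0}U_x$. Since $Q\geq3$, every element of $\Z_Q$ is a sum of two nonzero elements. Thus every vector with support contained in $U_x$ is a sum of two vectors with support equal to $U_x$. It follows that every vertex is within distance $2|A_0|=D^*$ of $0$.
\end{proof}

\begin{lemma}\label{l:two}
Let $t\in[K]$ and let $x_1,\dots,x_t$ be pairwise disjoint keys. Then every vertex $u$ with $\supp u=U_{x_1}\cup\dots\cup U_{x_t}$ satisfies $\dist(0,u)\leq2$.
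\end{lemma}
\begin{proof}
Let $z^\pm$ be given by Lemma \ref{l:compress} and write $U^\pm=U_{z^\pm}$. A set $C\in\Omega$ lies outside $\supp u$ exactly when it contains all of $x_1,\dots,x_t$. So parts (b) and (a) of that lemma say that
\begin{equation}\label{e:sandwich}
U^+\,\triangle\,U^-\ \subset\ \supp u\ \subset\ U^+\cup U^-.
\end{equation}
Define a vertex $v$ as follows. Put $v(C)=0$ if $C\notin U^+$, and $v(C)=u(C)$ if $C\in U^+\setminus U^-$. If $C\in U^+\cap U^-$, let $v(C)$ be any value other than $0$ and $u(C)$. By \eqref{e:sandwich}, $\supp v=U^+$ and $\supp(u-v)=U^-$. Thus $v$ is a common neighbor of $0$ and $u$.
\end{proof}

It remains to check that the walk is very likely to meet the hypotheses of Lemma \ref{l:two}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{l:graph}, we only have to prove \eqref{e:main} and \eqref{e:degree}. Let $(x_n,\xi_n)$, $n\geq1$, be independent pairs, where $x_n$ is a uniform key and, given $x_n$, the vector $\xi_n$ is uniform among those with support $U_{x_n}$. The group $\Gamma$ is transitive on keys, so all the sets $U_x$ have the same size and each arises from the same number of keys. Hence $\xi_n$ is a uniform neighbor of $0$, and we may take $X_t=\xi_1+\dots+\xi_t$.

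The color of a uniform key at a given word is uniform in $[q]$. Therefore the probability that $x_1,\dots,x_K$ are not pairwise disjoint is at most
$$\binom K2\frac{|T|^2}{q}\leq\frac\epsilon2.$$
Now condition on the keys, and fix $0\leq s<t\leq K$ and $C\in\bigcup_{s<n\leq t}U_{x_n}$. Then $X_t(C)-X_s(C)$ is a sum of independent terms, at least one of which is uniform on $\Z_Q\setminus\{0\}$. So it vanishes with probability at most $1/(Q-1)$. Hence, except with probability at most $K^2|\Omega|/(Q-1)\leq\epsilon/2$,
\begin{equation}\label{e:support}
\supp(X_t-X_s)=\bigcup_{s<n\leq t}U_{x_n}\qquad\text{for all }0\leq s<t\leq K.
\end{equation}
If the keys are pairwise disjoint and \eqref{e:support} holds, then Lemma \ref{l:two} gives $\dist(X_s,X_t)\leq2$ for all these $s,t$. This proves \eqref{e:main}.

For the degree we have $d\geq Q-1\geq K^2/\epsilon$ and $d\leq Q^{|\Omega|}$. Since $Q\leq4K^2|\Omega|/\epsilon$, the latter gives
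$$\log\log d\leq\log|\Omega|+\log Q\leq2\log|\Omega|+\log(4K^2/\epsilon).$$
Finally $|\Omega|\leq|\cN|^D$ and $|\cN|\leq(3^hq)^{|T|}$, so $\log|\Omega|\leq2DK^{2D-1}\log(3^hq)$. With our choice of $q$ this proves \eqref{e:degree}.
\end{proof}

\section{Applications of the construction}\label{s:applications}
\subsection{Cayley graphs}
To get the unit of time of Theorem \ref{thm:LP}, we replace each vertex of $G$ by a clique in which the walk spends about $d$ steps. The passage from a transitive graph to a Cayley graph of its automorphism group goes back to Sabidussi \cite{Sabidussi64}.

\begin{proof}[Proof of Theorem \ref{thm:Cayley}]
Put $\epsilon=\frac13(2D^*+1)^{-2}$ and $K=\lceil2L/\epsilon\rceil$, and let $G$ be the graph of Theorem \ref{thm:main}. Let $F$ be the stabilizer of $o$ in $\Aut(G)$. It is transitive on the neighbors of $o$, so $|F|\geq K^2/\epsilon$ by \eqref{e:degree}. Choose $g\in\Aut(G)$ such that $go$, and hence also $g^{-1}o$, is adjacent to $o$. We consider the Cayley graph of $\Aut(G)$ with respect to
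$$S=(F\setminus\{1\})\cup\{g,g^{-1}\},\qquad d=|S|.$$
Write $|\gamma|$ for the word length of $\gamma$. Multiplying $\gamma$ on the right by an element of $S$ moves $\gamma o$ by at most one edge. Conversely, every neighbor of $\gamma o$ has the form $\gamma fgo$ with $f\in F$. Therefore $S$ generates, and
\begin{equation}\label{e:word}
\dist_G(o,\gamma o)\leq|\gamma|\leq2\dist_G(o,\gamma o)+1.
\end{equation}
In particular the diameter of the Cayley graph lies between $D$ and $2D^*+1$.

We generate the simple random walk $(X_t)$ on the Cayley graph, with $X_0=1$, by drawing independent uniform elements of $F\cup\{g,g^{-1}\}$ and discarding those equal to $1$. Call a draw a \emph{jump} if it equals $g$ or $g^{-1}$. Let $\mathcal E$ be the event that, before the discarding, each of the first $K$ jumps is immediately preceded by a draw from $F$. Then
$$\Prob(\mathcal E^c)\leq2K/|F|\leq\epsilon.$$
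Condition on the positions and values of all jumps, which determine whether $\mathcal E$ occurs. The other draws are then independent and uniform in $F$. On $\mathcal E$, the first $K$ jumps are preceded by nonempty runs of such draws, and the products of these $K$ runs are independent and uniform in $F$. So the positions of $X_to$ at the start and after each of the first $K$ jumps form a simple random walk on $G$. Between jumps, $X_to$ does not move.

The expected number of jumps among the first $Ld$ steps of $(X_t)$ is at most $2L$. So this number exceeds $K$ with probability at most $\epsilon$. Together with \eqref{e:main} we obtain
\begin{equation}\label{e:stay}
\Prob\big(\dist_G(o,X_to)\leq2\text{ for all }t\leq Ld\big)\geq1-3\epsilon.
\end{equation}
By \eqref{e:word}, for $t\leq Ld$,
$$\E|X_t|^2\leq25+3\epsilon(2D^*+1)^2=26.$$

At $t=53d$ the inequality \eqref{e:LP} therefore fails, and Theorem \ref{thm:LP} gives $\trel<53d$. Since $\diam G\geq5$, the graph $G$ contains two disjoint balls of radius two. Hence $\{\gamma:\dist_G(o,\gamma o)\leq2\}$ contains at most half of the group. By \eqref{e:stay}, the total variation distance to the uniform distribution is at least $\frac12-3\epsilon>\frac14$ for all $t\leq Ld$. Thus $\tmix>Ld$.
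\end{proof}

Because the upper bound on the diameter does not involve $L$, we can make the escape arbitrarily slow at all times at once.

\begin{coro}\label{c:slow}
Let $\psi:[0,\infty)\to[26,\infty)$ be nondecreasing and unbounded. There are finite connected Cayley graphs of arbitrarily large diameter such that, with $d$ denoting the degree,
$$\E\dist(X_0,X_t)^2\leq\psi(t/d)\qquad\text{for all }t\geq0.$$
\end{coro}
\begin{proof}
Given $D\geq5$, apply Theorem \ref{thm:Cayley} with $L$ so large that $\psi(L)\geq(2D^*+1)^2$. For $t>Ld$, bound the distance by the diameter.
\end{proof}

\subsection{Exit times on expanders}
Finally we compare the construction with Theorem \ref{thm:exit}(b). That result bounds the mean exit time from a ball of radius two by $O(\log\log d)$. A positive power of $\log\log d$ is attained at arbitrarily large diameter, and by graphs with a uniform spectral gap.

\begin{coro}\label{c:exit}
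For every $D\geq5$ there are a constant $c'(D)>0$ and finite, connected, arc-transitive graphs of diameter at least $D$ and arbitrarily large degree $d$ with
$$\trel<10\qquad\text{and}\qquad\E\tau_2\geq c'(D)(\log\log d)^{\frac1{2D}}.$$
\end{coro}
\begin{proof}
Apply Theorem \ref{thm:main} with $K\geq10$ and $\epsilon=K^{-2}$. By \eqref{e:main}, $\E\tau_2\geq K/2$. By \eqref{e:degree}, $d\geq K^4$ and $\log\log d\leq3c(D)K^{2D}$. This gives the second inequality. Moreover $\E\dist(X_0,X_{10})^2\leq4+100\epsilon\leq5$. Since $\sum_{i=0}^9(9/10)^i>5$, Lemma \ref{l:LP arc} gives $\lambda<9/10$.
\end{proof}

\end{document}
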